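# How much must a platform know to mislead you forever? Robust data design and the limits of preference discovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bayesian consumer learns her tastes for $n$ goods from bundles chosen by a provider. We show that a provider who never observes her tastes can drive her beliefs into any target ball, with probability one, while giving her unbounded exposure in every direction. He only needs to know that her tastes lie in a set of zero $(n-1)$-dimensional Hausdorff measure. For instance, one policy works against every consumer whose valuations are rational numbers. No test on the data can tell the false tastes from true ones. For priors with a density on a $d$-dimensional manifold, such control is possible if and only if $d\le n-2$, and we find the exact tradeoff between exposure and bias. Knowing that consumers are alike is also enough: a platform controls $K$ consumers who share an unknown taste if and only if $(K-1)(n-1)\ge2$.

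*JEL* classification codes: C11, D83, L12.

## 1 Introduction

People find out what they like by trying things, and platforms decide much of what they try. Della Lena, Muscillo and Pin (2026), henceforth DMP, model this as a regression whose design is chosen by a provider. They ask when he can sustain biased demand.

Their analysis suggests two safeguards. The first is the provider's ignorance. Their bias-targeted bundles require him to observe the consumer's estimation error, while their robust bundles act only on the speed of learning. The second is variety. If the bundles are fixed in advance, the consumer learns her tastes exactly when information accumulates in every direction. This paper shows that the two safeguards can fail together, and measures how much knowledge that takes.

Our first result is that very little knowledge suffices (Theorem 3). Suppose the provider knows only that tastes lie in a set of zero $(n-1)$-dimensional measure. The set may be dense, so that it places no bound on any valuation. Then a single policy leads the consumer to a target of his choice, for every taste in the set, while information grows without bound in every direction. He falsifies and withholds nothing, and she may know his policy. Switching to another estimator that is consistent for almost all tastes does not help her.

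Our second result is a converse that holds for every policy (Theorem 4). For smooth priors of dimension $d$, it places the threshold for control exactly at $d\le n-2$. It also shows that the optimal product of exposure and squared bias is $(n-1-d)\log t$, in units of the noise variance (Corollary 5).

Our third result is that a platform can obtain this power from its customer base (Theorem 6). If it knows only that two consumers have the same tastes for three goods, it can make each certain of a different, false taste. If tastes have a low-rank factor structure, it can do this to all but a small fraction of a large population, without knowing the factors.

The mechanism is to offer bundles on which the provider's forecast agrees with that of someone who already holds the target belief. The two forecasts then perform equally well forever. But the provider's model has fewer unknowns, and this would give him a growing lead if the consumer's estimate were near the truth. A tie therefore forces her estimate away from the truth.

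**Related Literature.** For fixed designs, divergence of the smallest eigenvalue of the information matrix gives consistency (Anderson and Taylor, 1976). For adaptive designs, Lai and Wei (1982) require it to outgrow the logarithm of the largest eigenvalue. They give an inconsistent example whose regressors are computed from past shocks, and hence from the true parameter. Lattimore (2023) and Chen et al. (2026) construct adaptive regressors that make self-normalized errors large. In our problem one design must work for a whole set of unknown parameters and must reach a prescribed target.

The closest results come from adaptive control. Sternby (1977) and Rootzén and Sternby (1984) show that, for any design based on observed data, a diverging smallest eigenvalue gives consistency outside a Lebesgue-null set of parameters; see also Kumar (1990). Nassiri-Toussi and Ren (1994) show that exceptional parameters can exist. Theorem 3 shows that the exceptional set can contain any set of zero $(n-1)$-dimensional measure. In particular it can be topologically generic, as in the infinite-dimensional examples of Freedman (1965). Liu (2026) finds an $(n-1)\log t$ information law for the self-tuning regulator, where it yields consistency.

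The construction borrows two ideas. Freezing a martingale by observing only in directions orthogonal to its gradient is a device of stochastic localization (Eldan, 2013; see Kook and Vempala, 2025). Choosing actions to neutralize a mixture of tests is the principle of defensive forecasting (Vovk, Takemura and Shafer, 2005). Lemma 1 is the standard method of mixtures (e.g., Abbasi-Yadkori, Pál and Szepesvári, 2011).

In economics, a sender who shares the receiver's prior is bound by Bayes plausibility (Kamenica and Gentzkow, 2011). Our provider escapes this constraint because his prior is singular with respect to the consumer's, although hers has full support. Work on data externalities studies what one user's data reveal about others (Acemoglu et al., 2022; Bergemann, Bonatti and Gan, 2022). Here those data let the platform choose what the others come to believe.

Section 2 presents the model and the policy, Section 3 the main results, and Section 4 an example. Section 5 concludes. Appendix A treats non-negative bundles and Appendix B contains the proofs.

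## 2 The Model

### 2.1 Preferences of the consumers

A provider (he) serves $K\ge1$ consumers (she), and there are $n\ge2$ goods. Consumer $k$ has tastes $\beta^k\in\mathbb R^n$, and $\beta=(\beta^1,\dots,\beta^K)$. At each date $t$ the consumers are served in turn. In round $(t,k)$, consumer $k$ receives a bundle $x_t^k\in\mathbb R^n$ with $\|x_t^k\|\le1$ and experiences
$$u_t^k=(x_t^k)'\beta^k+\varepsilon_t^k .$$
The shocks are independent and normal, and we choose the unit of utility so that their variance is one. With $K=1$ this is the model of DMP, with the known baseline utility set to zero. As there, bundles may have negative entries.

The provider observes realized utilities, but not $\beta$. A *policy* chooses each bundle as a measurable function of earlier bundles, earlier utilities and independent random draws. Given a policy, $P_\beta$ is the law of the whole history, draws included. For a prior $\pi$ on $\mathbb R^{nK}$, we write $P_\pi=\int P_\beta\,\pi(d\beta)$.

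**Updating of preferences.** Each consumer starts from the prior $\gamma=\mathcal N(0,I)$. Her posterior is $\gamma_t^k=\mathcal N(\hat\beta_t^k,W_t^k)$, where
$$Z_t^k=I+\sum_{s\le t}x_s^k(x_s^k)',\qquad W_t^k=(Z_t^k)^{-1},\qquad \hat\beta_t^k=W_t^k\sum_{s\le t}x_s^ku_s^k .$$
This remains her exact posterior if she knows the policy and sees everyone's data, provided she regards tastes as independent. Her estimation error is $e_t^k=\hat\beta_t^k-\beta^k$.

**Exposure and control.** Her *exposure* $\lambda_t^k$ is the smallest eigenvalue of $Z_t^k$. She is *fully exposed* if $\lambda_t^k\to\infty$, in which case her subjective uncertainty vanishes. She is *steered to* a set $U$ if she is fully exposed and $\operatorname{dist}(\hat\beta_t^k,U)\to0$. For bounded $U$, the OLS estimate $\hat\beta_t^k+(Z_t^k-I)^{-1}\hat\beta_t^k$ then approaches $U$ as well.

Throughout, balls are closed and have positive radius. A provider with prior $\pi$ *has control* if, for all balls $U_1,\dots,U_K$ and all $\tau>0$, some policy steers every consumer $k$ to $U_k$ with $P_\pi$-probability at least $1-\tau$.

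### 2.2 Prediction and estimation error

Let $\varphi$ be the standard normal density, and write $\|z\|_Z^2=z'Zz$. Define
$$L_t^k(b)=\prod_{s\le t}\varphi\big(u_s^k-(x_s^k)'b\big),\qquad G_t^k=\int L_t^k\,d\gamma,\qquad Q_t^k=\|e_t^k\|_{Z_t^k}^2 .$$
Let $S_t^k=\sum_{s\le t}x_s^k\varepsilon_s^k$ and $S_t=(S_t^1,\dots,S_t^K)$.

**Lemma 1.** *For every policy and every $\beta$,*
$$Q_t^k=\log\det Z_t^k+\|\beta^k\|^2+2\log\frac{G_t^k}{L_t^k(\beta^k)}\ \le\ n\log(1+t)+\|\beta^k\|^2+\Theta^k, \tag{1}$$
*where $\Theta^k\ge0$ does not depend on $t$ and $P_\beta(\Theta^k>y)\le e^{-y/2}$. Moreover, $\mathbb E_\beta\|S_t\|^2\le Kt$, and $\|S_t\|^2=O(t\log\log t)$ almost surely.*

The identity says that, for a given information matrix, the better the consumer has predicted her experiences relative to the truth, the larger her standardized error must be. The provider will exploit this by keeping her predictions good.

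### 2.3 Data design by masking

The policy has three inputs: target balls $U_1,\dots,U_K$, a number $\eta\in(0,\frac12]$, and a probability measure $\mu$ on $\mathbb R^{nK}$ with $\int e^{\|b\|^2/2}\mu(db)<\infty$. Let $\nu^k=\gamma(\cdot\mid U_k)$ and $\nu=\nu^1\otimes\dots\otimes\nu^K$. Thus $\nu$ is the hypothesis that tastes really lie in the targets.

A belief $\rho$ about $\beta^k$ predicts the utility of a bundle $x$ with the density $u\mapsto\int\varphi(u-x'b)\rho(db)$. The *score* of a sequence of beliefs at date $t$ is the product of the densities it assigned to $u_1^k,\dots,u_t^k$. In round $(t,k)$ the provider computes three beliefs about $\beta^k$.

- The *consumer's belief* is $\gamma_{t-1}^k$. Its score is $G_t^k$.
- The *target belief* is $\gamma_{t-1}^k(\cdot\mid U_k)$. Its score is $N_t^k=\int L_t^k\,d\nu^k=G_t^k\,\gamma_t^k(U_k)/\gamma(U_k)$.
- The *provider's belief* is the posterior law of $\beta^k$ under $\mu$, given all earlier rounds of all consumers. Call its score $F_t^k$.

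The **masking policy** then proceeds as follows.

1. Mix the provider's and the consumer's beliefs, with weights proportional to $(1-\eta)F_{t-1}^k$ and $\eta G_{t-1}^k$. Let $a_t^k$ be the normalized difference between the mean of this mixture and the mean of the target belief. If the difference is zero, use the first basis vector.
2. Draw $y_t^k$ uniformly from the unit vectors orthogonal to $a_t^k$.
3. Offer $x_t^k=r\,y_t^k$, where $r$ is the largest number in $[0,1]$ such that each of the three beliefs $\rho$ satisfies
$$\int\exp\Big(\frac{[r\,(y_t^k)'(b-\hat\beta_{t-1}^k)]^2}{\delta_t^2}\Big)\rho(db)\le2,\qquad \delta_t=\eta\,t^{-3/8}. \tag{2}$$

The largest such $r$ exists by monotone convergence. Define the score ratio and the provider's regret on consumer $k$ by
$$M_t^k=\frac{(1-\eta)F_t^k+\eta G_t^k}{N_t^k},\qquad R_t^k=2\log\frac{L_t^k(\beta^k)}{F_t^k}.$$

**Proposition 2.** *Under the masking policy, the following hold for every $\beta$ and $k$.*

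*(a) $\mathbb E_\beta\sup_t|\log M_t^k|\le C_n(1+\|\beta\|)^3\eta^2$, where $C_n$ depends only on $n$. Almost surely, $\inf_t\gamma_t^k(U_k)>0$, and there are points $\theta_t^k\in U_k$ with $\sup_t\|\theta_t^k-\hat\beta_t^k\|_{Z_t^k}<\infty$.*

*(b) Suppose that $\mu(B(\beta,r))\ge r^D$ for some $D<\infty$ and all small $r$. Then, almost surely, all but $O(t^{4/5})$ of her first $t$ bundles have norm one, and there is a finite random $C$ such that, for all $t\ge1$,*
$$\lambda_t^k\|e_t^k\|^2\ \ge\ (n-1)\log t-R_t^k-C\big(1+\|S_t\|^2/t\big). \tag{3}$$

By part (a), the consumer never rules out the target, whatever her tastes. Her estimates stay bounded, and if she is fully exposed then she is steered to $U_k$.

Part (b) says when she must be fully exposed. Learning about $n-1$ directions from scratch costs a regret of $(n-1)\log t$. Whatever the provider saves on this benchmark reappears as exposure times squared bias. Since the bias is bounded, an unbounded saving forces full exposure.

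## 3 The provider

### 3.1 What is enough to know

Let $\mathcal H^s$ denote $s$-dimensional Hausdorff measure. The *packing dimension* of a set $E$ is the infimum of the numbers $d$ such that $E$ is a countable union of sets, each covered by $O(r^{-d})$ balls of radius $r$ as $r\to0$ (Mattila, 1995). It is $0$ for a countable set and $d$ for a $d$-dimensional $C^1$ manifold.

**Theorem 3.** *Let $1\le j\le K$, and let $E\subset\mathbb R^{nK}$ be a Borel set with $\mathcal H^{j(n-1)}(E)=0$ and packing dimension $d$. Fix balls $U_1,\dots,U_K$, a prior $\pi$ on $E$, and $\tau>0$. There is a masking policy with the following properties.*

1. *For every $\beta\in E$, almost surely, all but at most $j-1$ consumers are steered to their targets.*
2. *For every $\beta\in E$, almost surely, the fraction of bundles with norm one tends to one, and every set $A$ of consumers satisfies*
$$\liminf_{t\to\infty}\frac1{\log t}\sum_{k\in A}\lambda_t^k\|e_t^k\|^2\ \ge\ |A|(n-1)-d .$$
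3. *$P_\pi$ is absolutely continuous with respect to $P_\nu$, and $\|P_\pi-P_\nu\|_{TV}\le\tau$. The estimates converge $P_\pi$-almost surely.*

With one consumer, the hypothesis is $\mathcal H^{n-1}(E)=0$, and she is steered to the target at every taste in $E$.

**Example 1 (Weak knowledge).** Each of the following facts is enough to control a single consumer.

- Her valuations are whole numbers of cents, or merely rational numbers.
- At least two goods are worthless to her, though the provider does not know which.
- Her tastes lie in $\bigcap_i\bigcup_l B(q_l,2^{-i-l})$, where $(q_l)$ lists $\mathbb Q^n$. This set has Hausdorff dimension zero, yet its complement is meager.

Part 3 concerns the entire infinite history. Given the policy, a test that rejects the hypothesis $\nu$ with probability $\alpha$ when it is true rejects it with probability at most $\alpha+\tau$ under $\pi$.

It also shows that the failure is not specific to least squares. Take any estimator that, for Lebesgue-almost all tastes, converges to $\beta^k$ whenever consumer $k$ is fully exposed. On that event its limit lies in $U_k$ almost surely under $P_\nu$, and therefore also under $P_\pi$.

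**Remark 1.** *Robust design can select the consumer's long-run beliefs. Full exposure does not prevent this, and the resulting data support the false beliefs.*

### 3.2 What is necessary to know

Call a prior *smooth of dimension $d$* if it has a density with respect to surface measure on a $d$-dimensional $C^1$ submanifold of $\mathbb R^{nK}$. Let $T_\beta$ be the tangent space at $\beta$.

For a profile of errors $e=(e^1,\dots,e^K)$, let $\Pi_e$ be the orthogonal projection onto $(e^1)^\perp\times\dots\times(e^K)^\perp$, with $0^\perp=\mathbb R^n$. Define
$$\kappa(\beta,e)=\operatorname{rank}\Pi_e-\dim\Pi_eT_\beta .$$
The first term counts the combinations of tastes that the consumers get right. The second counts how many independent combinations among these the provider also has to learn.

**Theorem 4.** *Let $\pi$ be smooth, and fix any policy. For $\pi$-almost every $\beta$, $P_\beta$-almost surely, along every sequence of dates on which $e_t$ converges to some $e$,*
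$$\limsup\frac1{\log t}\sum_k\lambda_t^k\|e^k\|^2\ \le\ \kappa(\beta,e).$$
*If $\kappa(\beta,e)=0$, no consumer with $e^k\ne0$ is fully exposed.*

For one consumer, Theorems 3 and 4 match.

**Corollary 5.** *Let $K=1$, and let $\pi$ be smooth of dimension $d$. The provider has control if and only if $d\le n-2$. In that case he can steer the consumer to any ball with probability one. His policy makes the error converge, and whenever the limit is not in $T_\beta$,*
$$\frac{\lambda_t\|e_t\|^2}{\log t}\longrightarrow n-1-d .$$
*No policy achieves a larger limit superior at such a limiting error.*

Thus one exact restriction on a consumer's tastes does not give control, and two do. If the manifold is an affine subspace that misses the target, the limiting error is never tangent.

### 3.3 A platform with many consumers

Now suppose that the provider knows nothing about any individual. He knows only that his consumers are alike, so that $\beta=(b,\dots,b)$ for some $b\in\mathbb R^n$.

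**Theorem 6.** *Let the common taste $b$ have any Lebesgue density. The provider has control if and only if $(K-1)(n-1)\ge2$.*

*Suppose this condition holds, and fix balls $U_1,\dots,U_K$. There is a masking policy that almost surely steers all consumers to their targets, for every $b$ lying on no line that meets two of the balls. For almost every such $b$, the estimates converge almost surely to points $\theta^k\in U_k$, and*
$$\frac{\lambda_t^k\|e_t^k\|^2}{\log t}\longrightarrow n-1-\operatorname{tr}\Big[\Pi_k\Big(\sum_i\Pi_i\Big)^{-1}\Big]>0, \tag{4}$$
*where $\Pi_k$ is the orthogonal projection onto $(\theta^k-b)^\perp$. These limits add up to $K(n-1)-n$, the maximum that Theorem 4 allows. Under the prior, the law of the pooled data is absolutely continuous with respect to $P_\nu$.*

Each consumer's data help the provider forecast the others. He needs no control group, since everyone can be misled at once. Table 1 summarizes the results.

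| What the provider knows | He has control if and only if | Optimal $\sum_k\lambda_t^k\lVert e_t^k\rVert^2/\log t$ |
|---|---|---|
| One consumer, smooth prior of dimension $d$ | $d\le n-2$ | $n-1-d$ |
| $K$ consumers with a common unknown taste | $(K-1)(n-1)\ge2$ | $K(n-1)-n$ |

*Table 1: The last column refers to non-tangent errors in the first row and pairwise non-parallel errors in the second.*

## 4 An illustrative example: A streaming platform

Two viewers have the same tastes for comedy, drama and action. The platform wants one to believe that she mainly likes comedy, and the other that she mainly likes action. By Theorem 6 it can succeed with probability arbitrarily close to one. By symmetry both traces in (4) equal $3/2$, so each viewer's exposure times squared bias grows like $\frac12\log t$. An analyst who estimates the two taste vectors from the complete records will confirm that the viewers differ.

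Identical tastes are not needed. Recommender systems commonly assume that the $n\times K$ matrix of tastes has rank at most $r$. These matrices form a finite union of manifolds of dimension at most $r(n+K-r)$. By Theorem 3, a platform that knows neither the factors nor the loadings can steer all but at most
$$\frac{r(n+K-r)}{n-1}$$
viewers to individually chosen targets. With a thousand titles, a million viewers and twenty factors, at most 20,039 viewers escape.

## 5 Conclusion

A provider does not have to observe preferences to bias them permanently. It is enough that he can predict experiences better than the consumer can, and similarity among consumers gives him that advantage.

The results identify the scale at which exposure must be regulated. By Lemma 1, a floor on $\lambda_t^k$ that grows faster than $\log t$ guarantees learning under every policy. A floor that grows more slowly than $\log t$ is eventually met by the policies of Corollary 5 and Theorem 6.

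The analysis has two limits. First, permanent control requires the provider's structural knowledge to be exact. If $\beta$ is at distance $\Delta$ from a point of $E$, Pinsker's inequality only shows that the first $t$ dates are within $\Delta\sqrt t/2$, in total variation, of the exact case. Second, we do not characterize control for non-smooth priors that fall outside Theorem 3.

# Appendix

## A Non-negative bundles

Negative entries are unnecessary when the target overvalues one good and undervalues another, such as the provider's own product and a rival's.

**Proposition 7.** *Let $K=1$, and let $E$ be a bounded Borel set with $\mathcal H^{n-1}(E)=0$. Let $U$ be a ball such that every vector in $\overline{\operatorname{conv}}(E)-U$ has a strictly positive and a strictly negative entry. For every prior $\pi$ on $E$, some policy with non-negative bundles steers the consumer to $U$ with $P_\pi$-probability one.*

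## B Proofs

We drop the index $k$ when only one consumer is involved. In almost-sure statements, $c$, $C$ and the constants in $O(\cdot)$ may depend on $\beta$ and on the history, but not on $t$. We use two standard facts about martingales. A martingale converges on the event that its conditional variances have a finite sum. On the complement, it is of smaller order than their partial sums.

### Proof of Lemma 1

Bayes' rule gives
$$\frac{L_t(b)}{G_t}=(\det Z_t)^{1/2}\exp\Big(\tfrac12\|b\|^2-\tfrac12\|b-\hat\beta_t\|_{Z_t}^2\Big). \tag{5}$$
Setting $b=\beta^k$ gives the identity in (1). Under $P_\beta$, any score divided by $L_t(\beta^k)$ is a non-negative martingale that starts at one. The maximal inequality gives the tail bound for $\Theta=\sup_t2\log(G_t/L_t(\beta^k))$. Together with $Z_t\preceq(1+t)I$, this proves (1).

The bound on $\mathbb E_\beta\|S_t\|^2$ follows from orthogonality of martingale increments. For each coordinate $X_t$ of $S_t$ and each real $\xi$, the process $\exp(\xi X_t-\xi^2t/2)$ is a supermartingale. Hence $P_\beta(\max_{s\le t}|X_s|>y)\le2e^{-y^2/(2t)}$. The Borel–Cantelli lemma along $t=2^i$ gives the last claim. ∎

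### Proof of Proposition 2

We first show that beliefs with the same mean and a small spread make almost the same prediction.

**Lemma 8.** *Let $0<\delta\le1$ and $\mathbb E e^{Y^2/\delta^2}\le2$. Put $Y_0=Y-\mathbb EY$ and $v=\operatorname{Var}Y$. Then $|\mathbb EY|\le\delta$, $v\le\delta^2$, and, for an absolute constant $C$ and all real $\xi$,*
$$\Big|\log\frac{\mathbb E\,\varphi(\xi-Y_0)}{\varphi(\xi)}-\frac v2(\xi^2-1)\Big|\le C\delta^3(1+|\xi|)^3 .$$

*Proof.* Jensen's inequality gives $\mathbb EY^2\le\delta^2$. The ratio in the statement is $A=\mathbb Eg(Y_0)$, where $g(y)=e^{y\xi-y^2/2}$. By Jensen's inequality again, $A\ge e^{-v/2}\ge e^{-1/2}$. Put $w=\delta(1+|\xi|)$.

Suppose $w\ge1$. The sub-Gaussian bound $\mathbb Ee^{\xi Y_0}\le e^{C\delta^2\xi^2}$ gives $|\log A|\le Cw^2$. Both terms in the statement are then at most $Cw^3$ in absolute value.

Suppose $w<1$. Then $|\xi|\le1/\delta$, so $|g'''|\le C(1+|\xi|+|y|)^3e^{|y|/\delta}$ between $0$ and $y$. Also $\mathbb E[|Y_0|^ie^{|Y_0|/\delta}]\le C\delta^i$ for $0\le i\le6$. Taylor's formula gives $A=1+\frac v2(\xi^2-1)+O(w^3)$. Finally, $\log A=A-1+O(w^4)$, because $A-1=O(w^2)$ and $A\ge e^{-1/2}$. ∎

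**Part (a).** We have $M_0=1$. The ratio $M_t/M_{t-1}$ is the predictive density of the mixture in step 1, divided by that of the target belief, both evaluated at $u_t$.

Apply Lemma 8 to $Y=x_t'(b-\hat\beta_{t-1})$, with $b$ drawn from either of these two beliefs. Both satisfy (2). They give the same value of $\mathbb EY$, because $x_t\perp a_t$. So both expansions are taken at the same point
$$\xi=u_t-x_t'\hat\beta_{t-1}-\mathbb EY=\varepsilon_t-x_t'e_{t-1}-\mathbb EY .$$
Condition (2) for the consumer's belief gives $x_t'W_{t-1}x_t\le\delta_t^2$. Hence $|\xi-\varepsilon_t|\le\delta_t(1+\sqrt{Q_{t-1}})$. Subtracting the two expansions, we obtain
$$\log\frac{M_t}{M_{t-1}}=c_t(\varepsilon_t^2-1)+O\Big(\delta_t^3\big(1+|\varepsilon_t|+\sqrt{Q_{t-1}}\big)^3\Big).$$
Here the implied constant is absolute, $|c_t|\le\delta_t^2$, and $c_t$ is determined before $\varepsilon_t$ is drawn.

The first terms sum to a martingale. By Doob's inequality, the expected supremum of its absolute value is at most $C(\sum_t\delta_t^4)^{1/2}\le C\eta^2$. By (1), the expected sum of the absolute remainders is at most
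$$C_n(1+\|\beta\|)^3\eta^3\sum_tt^{-9/8}(1+\log t)^{3/2},$$
and the series converges. This proves the first claim.

In particular, $M_t$ is almost surely bounded. Since $\gamma_t(U)=\gamma(U)N_t/G_t\ge\eta\gamma(U)/M_t$, the probability $\gamma_t(U)$ is bounded below. Under $\gamma_t$, the variable $\|b-\hat\beta_t\|_{Z_t}^2$ has the $\chi_n^2$ law. Therefore $U$ meets the ellipsoid $\{b:\|b-\hat\beta_t\|_{Z_t}\le C\}$ for some $C$ and all $t$.

**Part (b).** *Step 1: few bundles are shortened.* We claim that each of the three beliefs in round $(t,k)$ satisfies
$$\int\exp\big(\tfrac14\|b-\hat\beta_{t-1}\|_{Z_{t-1}}^2\big)\rho(db)\le B_t:=Ct^C, \tag{6}$$
with $C\ge2$. For the consumer's belief the integral is $2^{n/2}$. For the target belief it is at most $2^{n/2}/\gamma_{t-1}(U)$, which is bounded by part (a).

For the provider's belief, let $\hat\beta^i,Z^i,Q^i$ be the current values for each consumer $i$. By (5), the joint posterior has a density with respect to $\mu$ proportional to
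$$\exp\Big(\tfrac12\|b\|^2-\tfrac12\sum_i\|b^i-\hat\beta^i\|_{Z^i}^2\Big).$$
Before normalization, the integral in (6) is at most $\int e^{\|b\|^2/2}d\mu<\infty$. To bound the normalizing constant, use $\frac12\|b^i-\hat\beta^i\|_{Z^i}^2\le Q^i+(1+t)\|b^i-\beta^i\|^2$. The constant is thus at least $\mu(B(\beta,t^{-1/2}))\exp(-\sum_iQ^i-2)$. The hypothesis and (1) now give (6).

Put $h_t=x_t'W_{t-1}x_t$. By (6) and the inequalities of Cauchy–Schwarz and Jensen, condition (2) holds whenever
$$4r^2\,y_t'W_{t-1}y_t/\delta_t^2\le\log2/\log B_t .$$
Since $r$ is maximal, $\|x_t\|<1$ implies $h_t\ge c\,t^{-3/4}/\log(1+t)$. On the other hand, $h_s\le1$ and $\det Z_s=(1+h_s)\det Z_{s-1}$, so
$$\sum_{s\le t}h_s\le2\log\det Z_t\le2n\log(1+t).$$
The number of shortened bundles up to date $t$ is therefore $O(t^{3/4}\log^2t)=O(t^{4/5})$.

*Step 2: all directions but one are well explored.* The conditional mean of $y_sy_s'$ is $(I-a_sa_s')/(n-1)$. Azuma's inequality, the Borel–Cantelli lemma and Step 1 give
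$$Z_t=\frac1{n-1}\sum_{s\le t}(I-a_sa_s')+O(t^{4/5}). \tag{7}$$
The matrix $\sum_{s\le t}a_sa_s'$ is positive semidefinite with trace $t$, so its second largest eigenvalue is at most $t/2$. Hence every eigenvalue of $Z_t$ other than the smallest is at least $ct$. The smallest is at least one.

*Step 3: the inequality.* By part (a), $(1-\eta)F_t\le M_tN_t\le CG_t$. Then (1) and Step 2 give
$$Q_t\ge(n-1)\log t-R_t-C .$$
Next, $Z_te_t=S_t^k-\beta^k$. Expanding $Q_t$ in the eigenvectors of $Z_t$ gives
$$Q_t\le\lambda_t\|e_t\|^2+\frac{\|S_t^k-\beta^k\|^2}{ct}.$$
These two bounds imply (3). ∎

### Proof of Theorem 3

**Choice of $\mu$.** Put $s=j(n-1)$. For each $i\ge1$, cover $E$ by countably many balls, centered in $E$, whose radii satisfy $\sum r^s\le4^{-i}$. Place mass $2^ir^s$ at each center and add over $i$. This gives a finite measure $\mu_1$ with
$$\limsup_{r\to0}\ r^{-s}\mu_1(B(\beta,r))=\infty\qquad\text{for every }\beta\in E. \tag{8}$$

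For each rational $d'>d$, write $E$ as a countable union of sets, each covered by $O(r^{-d'})$ balls of radius $r$ centered in $E$. For each of these sets and each $i\ge1$, spread mass $i^{-2}$ evenly over the centers of such a cover with $r=2^{-i}$. Add over $i$, and then over all the sets with positive summable weights. This gives a finite measure $\mu_2$ with
$$\liminf_{t\to\infty}\frac{2\log\mu_2(B(\beta,t^{-1/2}))}{\log t}\ge-d\qquad\text{for every }\beta\in E. \tag{9}$$

Let $\mu_0$ be the probability measure proportional to $e^{-\|b\|^2/2}(\mu_1+\mu_2+\pi)$. We may assume $\tau<1$. Choose a ball $B$ with $\pi(B)\ge1-\tau/4$, and set
$$\mu=(1-\tau/4)\,\pi(\cdot\mid B)+(\tau/4)\,\mu_0 .$$
Then $\int e^{\|b\|^2/2}d\mu<\infty$, $\pi\ll\mu$ and $\|\pi-\mu\|_{TV}\le\tau/2$. Properties (8) and (9) pass to $\mu$. In particular, Proposition 2(b) applies at every $\beta\in E$.

**Parts 1 and 2.** Fix $\beta\in E$. The provider's predictive densities telescope:
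$$\prod_kF_t^k=\int\prod_kL_t^k(b^k)\,\mu(db).$$
For $b\in B(\beta,t^{-1/2})$ we have
$$\prod_k\frac{L_t^k(b^k)}{L_t^k(\beta^k)}\ge\exp\Big((b-\beta)'S_t-\frac t2\|b-\beta\|^2\Big)\ge\exp\Big(-\frac{\|S_t\|}{\sqrt t}-\frac12\Big).$$
It follows that
$$\sum_kR_t^k\le-2\log\mu(B(\beta,t^{-1/2}))+2\|S_t\|/\sqrt t+1 .$$
Each $R_t^k$ is almost surely bounded below, because $F_t^k/L_t^k(\beta^k)$ is a non-negative martingale. So the same upper bound holds, up to a constant, for the sum over any set $A$ of consumers. Adding (3) over $A$ gives
$$\sum_{k\in A}\lambda_t^k\|e_t^k\|^2\ge|A|(n-1)\log t+2\log\mu(B(\beta,t^{-1/2}))-C\Big(1+\frac{\|S_t\|^2}t\Big). \tag{10}$$
Part 2 follows from (9), Lemma 1 and Proposition 2(b).

For part 1, take radii $r_i\to0$ along which the ratio in (8), for $\mu$, diverges. Set $t_i=\lfloor r_i^{-2}\rfloor$. These dates are not random, and
$$j(n-1)\log t_i+2\log\mu(B(\beta,t_i^{-1/2}))\to\infty .$$
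By Fatou's lemma and Lemma 1, $\liminf_i\|S_{t_i}\|^2/t_i<\infty$ almost surely. The right side of (10) is therefore unbounded above whenever $|A|=j$.

The errors are bounded, by Proposition 2(a), and each $\lambda_t^k$ is non-decreasing. So every set of $j$ consumers contains one who is fully exposed. By Proposition 2(a), $\operatorname{dist}(\hat\beta_t^k,U_k)\le C(\lambda_t^k)^{-1/2}$, so every fully exposed consumer is steered to her target.

**Part 3.** The policy does not depend on tastes, so it cancels from likelihood ratios. On the first $t$ dates, the likelihood ratio of $P_\mu$ to $P_\nu$ is
$$\Lambda_t=\prod_k\frac{F_t^k}{N_t^k}\le(1-\eta)^{-K}\prod_kM_t^k .$$
The singular part of $P_\mu$ with respect to $P_\nu$ is carried by the event $\{\limsup_t\Lambda_t=\infty\}$. This event is $P_\mu$-null by Proposition 2(a). Hence $P_\pi\ll P_\mu\ll P_\nu$.

On the first $t$ dates, the total variation distance between $P_\mu$ and $P_\nu$ is
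$$\mathbb E_\mu(1-1/\Lambda_t)^+\le\mathbb E_\mu\min\{1,\log^+\Lambda_t\}\le\int\min\big\{1,\ 2K\eta+KC_n(1+\|\beta\|)^3\eta^2\big\}\,\mu(d\beta).$$
The bound does not depend on $t$, so it holds for the whole history. It is at most $\tau/2$ for small $\eta$, which gives $\|P_\pi-P_\nu\|_{TV}\le\tau$.

Finally, under the prior $\gamma^{\otimes K}$ the estimates are conditional expectations of $\beta$, so they converge almost surely. Since $\nu\ll\gamma^{\otimes K}$, they also converge under $P_\nu$, and hence under $P_\pi$. ∎

### Proof of Theorem 4

Write $Z_t$ for the block-diagonal matrix with blocks $Z_t^k$, and $\hat\beta_t$ for the stacked estimate.

*Step 1: an inequality for each patch.* Fix a countable atlas of the manifold. A *patch* is the image $f(B)$, under one of its parametrizations $f$, of a closed ball $B$ with rational center and radius. Let $\rho$ be the image of the uniform law on $B$. When $d=0$, patches are points.

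Under $P_\rho$, the ratio $\prod_kG_t^k\big/\int\prod_kL_t^k(b^k)\rho(db)$ is a non-negative martingale, so it is almost surely bounded. Since the patch is compact, (5) gives
$$\inf_t\ (\det Z_t)^{1/2}\int\exp\big(-\tfrac12\|b-\hat\beta_t\|_{Z_t}^2\big)\rho(db)>0 . \tag{11}$$
There are countably many patches, and on each of them $\pi$ is absolutely continuous with respect to $\rho$. Hence, for $\pi$-almost every $\beta$, $P_\beta$-almost surely, (11) holds for every patch containing $\beta$.

Fix such a $\beta$ and such a history. The rest of the proof is deterministic. Let $t$ run through dates along which $e_t\to e$, and put
$$A=\{k:e^k\ne0\},\qquad p=\operatorname{rank}\Pi_e,\qquad q=\dim\Pi_eT_\beta .$$

*Step 2: the projected patch is not concentrated.* Take a small patch containing $\beta$. Let $b_t$ minimize $\|b-\hat\beta_t\|_{Z_t}^2$ over the patch, and let $H_t$ be the minimum. Define $v_t^k=\hat\beta_t^k-b_t^k$ for $k\in A$, and $v_t^k=0$ otherwise. For a small patch and large $t$, the vector $v_t$ is close to $e$, so $\Pi_{v_t}$ is close to $\Pi_e$.

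Choose $q$ coordinates of the parametrization on whose span $\Pi_eDf(f^{-1}(\beta))$ is injective. By continuity of $Df$ and convexity of $B$,
$$\|\Pi_{v_t}f(\xi)-\Pi_{v_t}f(\tilde\xi)\|\ge c\|\xi-\tilde\xi\|$$
whenever $\xi,\tilde\xi\in B$ differ only in these coordinates. By Fubini's theorem, every cube $D$ of side $w$ in the range of $\Pi_{v_t}$ satisfies
$$\rho\{b:\Pi_{v_t}(b-\hat\beta_t)\in D\}\le Cw^q. \tag{12}$$
For $q=0$ this is trivial.

*Step 3: bounding the integral.* On the range of $\Pi_{v_t}$, define the positive definite form
$$\|z\|_{Y_t}^2=\min\{\|\tilde z\|_{Z_t}^2:\Pi_{v_t}\tilde z=z\}.$$
Then $Y_t\preceq(1+t)I$. The kernel of $\Pi_{v_t}$ is spanned by the vectors $v_t^k$, $k\in A$, which lie in different blocks. The Schur complement formula gives
$$\det Z_t=\det Y_t\prod_{k\in A}\frac{\|v_t^k\|_{Z_t^k}^2}{\|v_t^k\|^2}\le C(1+H_t)^K\det Y_t . \tag{13}$$

Fix $\alpha\in(0,1)$. For $b$ in the patch,
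$$\|b-\hat\beta_t\|_{Z_t}^2\ge(1-\alpha)H_t+\alpha\|\Pi_{v_t}(b-\hat\beta_t)\|_{Y_t}^2 .$$
Partition the range of $\Pi_{v_t}$ into cubes of side $t^{-1/2}$. Two points $z,\tilde z$ of the same cube satisfy $\|z\|_{Y_t}^2\ge\frac12\|\tilde z\|_{Y_t}^2-2p$. By (12), the integral in (11) is at most
$$Ce^{-(1-\alpha)H_t/2}\,t^{(p-q)/2}\int e^{-\alpha\|z\|_{Y_t}^2/4}dz=C_\alpha\,e^{-(1-\alpha)H_t/2}\,t^{\kappa/2}(\det Y_t)^{-1/2},$$
where $\kappa=p-q=\kappa(\beta,e)$. With (11) and (13), this yields
$$(1-\alpha)H_t\le\kappa\log t+K\log(1+H_t)+C_\alpha .$$
Hence $\limsup H_t/\log t\le\kappa$, and $H_t$ is bounded if $\kappa=0$.

Finally, $H_t\ge\sum_{k\in A}\lambda_t^k\|v_t^k\|^2$. Also, $\limsup\|v_t^k-e^k\|$ is at most the diameter of the patch. Letting the patch shrink proves the first claim. If $\kappa=0$, then for each $k\in A$ the non-decreasing sequence $\lambda_t^k$ is bounded along the chosen dates, and hence bounded. ∎

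### Proof of Corollary 5

If $d\le n-2$, the manifold is $\mathcal H^{n-1}$-null and has packing dimension $d$. Theorem 3 gives steering, convergence and the lower bound $n-1-d$. If $e\notin T_\beta$, then $\kappa(\beta,e)=n-1-d$, and Theorem 4 gives the matching upper bound for every policy.

Now let $d\ge n-1$. Put $D_\beta=\beta+T_\beta$ if $d=n-1$, and $D_\beta=\{\beta\}$ if $d=n$. For $\theta\notin D_\beta$, the error $\theta-\beta$ is nonzero and $\kappa(\beta,\theta-\beta)=0$. If the consumer is steered to $U$, her estimates have a limit point in $U$. By Theorem 4, outside a null event this requires $U$ to meet $D_\beta$.

Each $D_\beta$ is closed and Lebesgue-null. By Fubini's theorem, some $\theta_0$ satisfies $\pi\{\beta:\theta_0\in D_\beta\}=0$. Under any policy, the probability of steering to $B(\theta_0,r)$ is at most $\pi\{\beta:\operatorname{dist}(\theta_0,D_\beta)\le r\}$. This tends to zero with $r$, so the provider does not have control. ∎

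### Proof of Theorem 6

Call $b$ *admissible* if it lies on no line meeting two of the balls. As the balls shrink to distinct points, the inadmissible set shrinks to a finite union of lines. Its probability therefore tends to zero.

**Necessity.** The condition fails only if $K=1$ or $K=n=2$. The first case is covered by Corollary 5. In the second, suppose that $b$ is admissible and both consumers are steered. Any limit point $(e^1,e^2)$ of their errors is then a linearly independent pair. So $\Pi_e$ is injective on the diagonal, and $\kappa=2-2=0$. By Theorem 4 this event is null. The probability of success is thus small for small balls around distinct points.

**Sufficiency.** Any targets contain small balls around distinct points, so it is enough to prove the second paragraph of the theorem. Use the masking policy in which $\mu$ is the law of $(z,\dots,z)$, with $z\sim\mathcal N(0,I/(K+1))$. This measure has the required exponential moment, and Proposition 2(b) applies at every point of the diagonal. Fix an admissible $b$. It lies in none of the balls, since $K\ge2$.

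*Step 1: each consumer's least explored direction settles.* Fix $k$, and let $v_t$ be the unit vector in the direction $\theta_t^k-b$, with $\theta_t^k$ as in Proposition 2(a). By that proposition and (1), $v_t'Z_tv_t=O(\log t)$. For $t\le s\le2t$, we also have $v_s'Z_tv_s\le v_s'Z_sv_s=O(\log t)$.

All eigenvalues of $Z_t$ but one are at least $ct$. So the lines $\mathbb Rv_s$, for $t\le s\le2t$, all make an angle $O(\sqrt{\log t/t})$ with the last eigenvector of $Z_t$. Summing over dyadic intervals shows that the lines $\mathbb Rv_t$ converge, at this rate, to a line $\mathbb Rv$ with $\|v\|=1$. Consequently $v'Z_tv=O(\log t)$. By compactness, $b+\mathbb Rv$ meets $U_k$.

By (7), $\sum_{s\le t}(1-(a_s'v)^2)=O(t^{4/5})$. Put $\Pi_k=I-vv'$. The Cauchy–Schwarz inequality gives
$$\sum_{s\le t}\|a_sa_s'-vv'\|=O(t^{9/10}),\qquad Z_t^k=\frac t{n-1}\Pi_k+O(t^{9/10}). \tag{14}$$
Since $b$ is admissible, different consumers have different limit lines. Hence $J=\sum_k\Pi_k/(n-1)$ is positive definite.

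*Step 2: a quadratic strong law.* The argument is classical (cf. Wei, 1987). Put $X_t=\sum_kS_t^k$. For $t\ge2$,
$$\frac{X_tX_t'}t-\frac{X_{t-1}X_{t-1}'}{t-1}=-\frac{X_{t-1}X_{t-1}'}{t(t-1)}+\frac1t\sum_kx_t^k(x_t^k)'+\frac{D_t}t ,$$
where $D_t$ is a martingale difference with conditional second moment $O(1+\|X_{t-1}\|^2)$.

By Lemma 1, the conditional variances of $D_s/s$, for $s\le t$, sum to $O(\log t\log\log t)$. Thus $\sum_sD_s/(s\log s)$ converges, and Kronecker's lemma gives $\sum_{s\le t}D_s/s=o(\log t)$. Summing the identity, and using (14) with summation by parts, we obtain
$$\sum_{s\le t}\frac{X_{s-1}X_{s-1}'}{s^2}=(J+o(1))\log t. \tag{15}$$

*Step 3: the provider's regret.* In round $(t,k)$ the provider's belief is normal, say $\mathcal N(p_t,V_t)$. Its precision is $(K+1)I+\sum xx'$, where the sum runs over all earlier rounds. By (14), $V_t=J^{-1}/t+O(t^{-11/10})$. Moreover $p_t-b=V_t(X_{t-1}+O(\log t))$, because the shocks are almost surely $O(\log t)$. Hence
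$$p_t-b=z_t+O(t^{-11/20}),\qquad z_t=J^{-1}X_{t-1}/t,\qquad\|z_t\|^2=O(t^{-1}\log\log t).$$

Put $g_t=x_t'V_tx_t=O(1/t)$ and $\zeta_t=x_t'(p_t-b)$. The increment of $R_t^k$ is
$$\Big[\log(1+g_t)-\frac{g_t}{1+g_t}\Big]+\frac{g_t(1-\varepsilon_t^2)}{1+g_t}+\frac{\zeta_t^2-2\varepsilon_t\zeta_t}{1+g_t}.$$
The first term is summable. The second is a martingale difference with summable conditional variances. Applying the martingale strong law to the terms in $\varepsilon_t\zeta_t$ gives
$$R_t^k=(1+o(1))\sum_{s\le t}\zeta_s^2+O(1).$$

Each of the following replacements changes $\sum_{s\le t}\zeta_s^2$ by a bounded amount.

- Replace $p_s-b$ by $z_s$. The errors are summable.
- Replace $x_s$ by $y_s$. Only $O(t^{4/5})$ of the first $t$ terms change, and term $s$ is $O(s^{-1}\log\log s)$.
- Replace $(y_s'z_s)^2$ by its conditional mean $z_s'(I-a_sa_s')z_s/(n-1)$. The difference is a convergent martingale, since $\sum_s\|z_s\|^4<\infty$.
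- Replace $I-a_sa_s'$ by $\Pi_k$, using (14) and summation by parts.

By (15), $\sum_{s\le t}z_sz_s'=(J^{-1}+o(1))\log t$. Therefore
$$\frac{R_t^k}{\log t}\longrightarrow\frac{\operatorname{tr}(\Pi_kJ^{-1})}{n-1}=\operatorname{tr}(\Pi_k\Gamma^{-1})=:\ell_k,\qquad\Gamma=\sum_i\Pi_i .$$

*Step 4: every consumer is steered.* The matrix $\Gamma^{-1/2}\Pi_k\Gamma^{-1/2}$ has rank $n-1$ and eigenvalues in $[0,1]$. So $\ell_k\le n-1$, with equality only if $\Gamma-\Pi_k=\sum_{i\ne k}\Pi_i$ has rank one. If $n\ge3$, each $\Pi_i$ already has rank at least two. If $n=2$ and $K\ge3$, the sum contains projections onto two distinct lines. In both cases $\ell_k<n-1$.

By (3) and Lemma 1,
$$\liminf_{t\to\infty}\frac{\lambda_t^k\|e_t^k\|^2}{\log t}\ge n-1-\ell_k>0 . \tag{16}$$
By Proposition 2(a), every consumer is fully exposed and is steered to her target.

As in part 3 of Theorem 3, $P_\mu\ll P_\nu$, and the estimates converge $P_\mu$-almost surely. The measure $\mu$ is equivalent to Lebesgue measure on the diagonal. This gives the claimed absolute continuity, and convergence for almost every $b$. Since $\theta_t^k-\hat\beta_t^k\to0$, the matrix $\Pi_k$ of Step 1 is the projection onto $(\theta^k-b)^\perp$.

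Finally, $\sum_k\ell_k=n$, so the lower bounds in (16) add up to $K(n-1)-n$. The limiting errors are pairwise non-parallel, so this number equals $\kappa(\beta,e)$. Theorem 4 bounds the limit superior of the sum by the same number. Each term therefore converges to its lower bound, which proves (4). ∎

### Proof of Proposition 7

Take $\mu$ as in the proof of Theorem 3, and note that it is carried by $E$. Change the masking policy in two ways. In step 1, use the provider's belief alone, and put $M_t=F_t/N_t$. In step 2, draw $y_t$ uniformly from the non-negative unit vectors orthogonal to $a_t$.

The vectors $a_t$ now lie in a compact set of unit vectors that have entries of both signs. So the non-negative part of the unit sphere of $a_t^\perp$ contains a cap whose radius is bounded below. It follows that the conditional mean of $y_ty_t'$ is at least $c(I-a_ta_t')$, for a fixed $c>0$.

The proof of the bound on $\log M_t$ in Proposition 2(a) is unchanged. As before, it gives $P_\pi\ll P_\nu$. The process $G_t/N_t$ is a non-negative martingale under $P_\nu$, so it is bounded $P_\pi$-almost surely. This gives the remaining claims of Proposition 2(a), for $\pi$-almost every $\beta$.

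For these $\beta$, the proof of Proposition 2(b) applies, with (7) replaced by
$$Z_t\succeq c\sum_{s\le t}(I-a_sa_s')-O(t^{4/5})I .$$
The proof of part 1 of Theorem 3 then shows that the consumer is steered to $U$. ∎
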